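# Logarithmic Envy and Optimal Regret for Nonstationary Online Fair Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the PACE algorithm for dividing $t$ sequentially arriving items among $n$ agents. Suppose the arrivals have dependence range $q$ and average total variation distance $\delta$ from stationarity. The best known guarantees on regret and envy are of order $\sqrt{qt}+\sqrt\delta\,t$ or worse, up to logarithmic factors. We show that PACE has regret $O(\sqrt{qt}+\delta t)$ and envy $O(q\log(et/q)+\delta t)$. Already for i.i.d. items, this lowers the envy from $\tilde O(\sqrt t)$ to $O(\log t)$. The envy bound follows from the same bound on the violation of proportional fairness. We prove that no online algorithm has a better rate for regret or for proportional fairness, and that the envy bound is tight for PACE. The upper bounds cover corrupted, ergodic and periodic input, hold with or without the projection step, and need no smoothness or nondegeneracy assumption.

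## 1 Introduction

PACE, introduced by Gao, Peysakhovich and Kroer [1], allocates each item through a first-price auction in artificial money. An agent bids her value times a multiplier that is inversely proportional to her average utility so far. For i.i.d. items, the utilities converge to those of the competitive equilibrium from equal incomes.

Liao, Gao and Kroer [2] extended this guarantee to corrupted, ergodic and periodic arrivals. Yang, Liao, Gao and Kroer [3] obtained corresponding bounds without projecting the multipliers. Both papers bound a mean-square error and then take a square root. This leaves a $\sqrt\delta$ dependence on the nonstationarity and cannot give envy below $\sqrt t$. This paper addresses the following question.

*What are the optimal rates for online fair allocation under nonstationary input, and does PACE attain them?*

### 1.1 Summary of Contributions

**Sharp guarantees for PACE.** For a fixed number of agents and bounded values, we obtain the following expected rates. The earlier bounds hide powers of $\log t$, and ours do not.

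| Input | Regret, envy [2, 3] | Our regret | Our envy | Utility MSE [2, 3] | Our MSE |
|---|---|---|---|---|---|
| Corrupted | $\sqrt t+\sqrt\delta t$ | $\sqrt t+\delta t$ | $\log t+\delta t$ | $1/t+\delta$ | $1/t+\delta^2$ |
| Ergodic | $\sqrt{\iota t}+\sqrt\delta t$ | $\sqrt{\iota t}+\delta t$ | $\iota\log(et/\iota)+\delta t$ | $\iota/t+\delta$ | $\iota/t+\delta^2$ |
| Periodic | $q\sqrt t$ | $\sqrt{qt}$ | $q\log(et/q)$ | $q^2/t$ | $q/t$ |

For periodic input, [2] states $\tilde O(\sqrt{qt})$ regret and envy. The mean-square bound used in its proof gives $\tilde O(q\sqrt t)$, which is the rate stated in [3].

**Matching lower bounds.** The rates for regret and proportional fairness are optimal among all online algorithms. For regret, the two leading terms also have the optimal dependence on the number of agents and on the size of the items.

Related work is discussed in Appendix A.

**Notation.** The letters $c,C$ denote positive constants that may change between occurrences. Unless stated otherwise, they depend only on the algorithm parameter $\delta_0$. We write $\mathcal F_s$ for the $\sigma$-field generated by the first $s$ items.

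## 2 Preliminaries on Online Fair Allocation

There are $n\ge2$ agents. The item sequence $\gamma=(\theta^1,\dots,\theta^t)$ has law $Q$, with marginals $Q^\tau$ and average marginal $\bar Q$. As in [2], values satisfy $0\le v_i\le V$ and $\int v_i\,d\bar Q=1$. We take $V=\max_i\sup v_i$.

An online algorithm picks $x^\tau$ in the simplex $\Delta_n$ after seeing $\theta^\tau$. Put $u_i^\tau=v_i(\theta^\tau)x_i^\tau$, $U^s=\sum_{\tau\le s}u^\tau$ and $\bar u^s=U^s/s$.

### 2.1 Benchmarks

The hindsight utilities $U^\gamma=tu^\gamma$ maximize $\sum_i\log U_i$ over fractional allocations of $\gamma$. An agent who values no item of $\gamma$ is omitted and has $U_i^\gamma=0$. By the optimality conditions, each item goes only to maximizers of $v_i/U_i^\gamma$.

We use the following standard description of the market with supply $\bar Q$ [1, 4]. There is an allocation $x^*:\Theta\to\Delta_n$ with utilities $u_i^*=\int v_ix_i^*\,d\bar Q\in[1/n,1]$, such that $x_i^*(\theta)>0$ only if $i$ maximizes $v_i(\theta)/u_i^*$. We call an agent with $x_i^*(\theta)>0$ an *owner* of $\theta$. Define
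$$a_i=v_i/u_i^*,\qquad p=\max_i a_i,\qquad \xi_i=p\,x_i^*,\qquad L=\sup p,\qquad Y_i^s=U_i^s/u_i^*.$$
Then $\int\xi_i\,d\bar Q=1$, and the *price bound* $L$ satisfies $\max(n,V)\le L\le nV$.

### 2.2 Performance Metrics

Regret and envy are
$$\mathrm{Reg}_i=U_i^\gamma-U_i^t,\qquad \mathrm{Envy}_i=\max_k\langle v_i(\gamma),x_k\rangle-U_i^t.$$
We also use an additive form of the proportional fairness ratio (see [5]):
$$\mathrm{Gap}=t\cdot\min\Big\{1,\ \max_{x'}\frac1n\sum_i\frac{\langle v_i(\gamma),x_i'\rangle}{U_i^t}-1\Big\}.$$
Here $x'$ ranges over all allocations of $\gamma$, and $\mathrm{Gap}=t$ if some $U_i^t=0$. Letting $x'$ move the bundle of $k$ to $i$, and using $U_i^t\le Vt$, gives
$$\max_i\mathrm{Envy}_i\le nV\cdot\mathrm{Gap}.\tag{1}$$
An agent's shortfall from her proportional share is at most her envy. By AM–GM, when $\mathrm{Gap}<t$ the Nash welfare is within a factor $1+\mathrm{Gap}/t$ of the optimum.

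### 2.3 The PACE Algorithm

Let $\kappa=1+\delta_0>1$ and $\mathcal B=[1/(\kappa n),\kappa]^n$. PACE starts from $\beta^1=\kappa1_n$ and gives item $\tau$ to a maximizer of $\beta_i^\tau v_i(\theta^\tau)$, with any fixed tie-breaking rule. It then sets $\beta^{\tau+1}$ to the projection of $(\tau/(nU_i^\tau))_i$ onto $\mathcal B$. The average expenditure of agent $i$ is $\bar b_i^t=t^{-1}\sum_\tau\beta_i^\tau u_i^\tau$.

*Unconstrained PACE* [3] gives item $\tau$ to a maximizer of $v_i(\theta^\tau)/U_i^{\tau-1}$, where $0/0=0$ and $v/0=\infty$ for $v>0$. For this variant we still define $\beta^\tau$ as above, with $\kappa=2$, but only for the analysis.

## 3 Main Results

### 3.1 A Common Input Model

Let $1\le q\le t$ and $0\le\delta\le1$. We write $Q\in\mathsf C(q,\delta)$ if $[t]$ splits into consecutive blocks $I_k=(t_{k-1},t_k]$ of length at most $q$, and there are numbers $d_k$ with $\sum_kd_k\le\delta t$, such that almost surely
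$$|I_k|\cdot\Big\|\frac1{|I_k|}\sum_{\tau\in I_k}Q^\tau(\cdot\mid\mathcal F_{t_{k-2}})-\bar Q\Big\|_{\rm TV}\le d_k.\tag{2}$$
Here $t_{-1}=t_0=0$. This class contains the three models of [2].

- **Corrupted input** $\mathsf C^{\rm ID}(\delta)$. Items are independent and $t^{-1}\sum_\tau\|Q^\tau-\bar Q\|_{\rm TV}\le\delta$. This lies in $\mathsf C(1,\delta)$.
- **Ergodic input** $\mathsf C^{\rm E}(\delta,\iota)$. For some $\Pi$ and all $\tau\ge1$, the law of $\theta^{\tau+\iota}$ given $\mathcal F_\tau$ is within $\delta$ of $\Pi$. Then $\|\bar Q-\Pi\|_{\rm TV}\le\delta+\iota/t$. Blocks of length $\iota$, with $d_1=\iota$, place this model in $\mathsf C(\iota,\min\{1,2\delta+2\iota/t\})$.
- **Periodic input** $\mathsf C^{\rm P}(q)$. Blocks of length $q$ are i.i.d. This lies in $\mathsf C(q,0)$.

The class also contains the block-independent model of [2, 3], with $q$ the largest block length.

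### 3.2 Upper Bounds

Both theorems apply to either variant and to every $Q\in\mathsf C(q,\delta)$. Set $\Gamma=nV$ for PACE and $\Gamma=n^2V^2$ for unconstrained PACE.

**Theorem 1 (Utilities and regret).** *Let $s\le t$, $\zeta\ge1$ and $\Lambda=\zeta+\log n$. With probability at least $1-Ce^{-\zeta}$,*
$$\max_i\Big|\frac{U_i^s}{u_i^*}-s\Big|\le C\Big(\sqrt{Lq\Lambda s}+L\delta t+\Gamma q\Lambda\Big).$$
*For $s=t$, the same bound holds for $\max_i|U_i^\gamma/u_i^*-t|$, and hence for $\max_i|\mathrm{Reg}_i|/u_i^*$.*

**Theorem 2 (Proportional fairness and envy).** *With $C$ depending only on $n,V,\delta_0$,*
$$\mathbb E[\mathrm{Gap}]+\mathbb E\big[\max_i\mathrm{Envy}_i\big]\le C\big(q\log(et/q)+\delta t\big).$$

**Corollary 1.** *With $C$ depending only on $n,V,\delta_0$,*
$$\mathbb E\max_i|\mathrm{Reg}_i|\le C(\sqrt{qt}+\delta t),\qquad \mathbb E\|\bar u^t-u^*\|^2+\mathbb E\|\bar u^t-u^\gamma\|^2\le C(q/t+\delta^2).$$
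*For PACE, also $\mathbb E\|\bar b^t-1_n/n\|^2\le C\big(q/t+\delta^2\log^2(e/\delta)\big)$.*

### 3.3 Lower Bounds

In this subsection, $q$ divides $t$, $t\ge Cq$, and $C/t\le\delta\le c$.

**Theorem 3 (All online algorithms).** *Fix any online algorithm. It may be randomized and fractional, and it may know $t,q,\delta$. Each inequality below holds on some instance of the stated kind.*

1. *For $n=2$, $V\le2$ and $Q\in\mathsf C^{\rm ID}(\delta)$: $\max_i\mathbb E\,\mathrm{Reg}_i\ge c\delta t$, and $\mathbb E\,\mathrm{Gap}\ge c\delta t$.*
2. *For $n=2$, $V\le2$ and $Q\in\mathsf C^{\rm P}(q)\cap\mathsf C^{\rm E}(0,q)$: $\max_i\mathbb E\,\mathrm{Reg}_i\ge c\sqrt{qt}$, and $\mathbb E\,\mathrm{Gap}\ge cq\log(t/q)$.*
3. *Let $n$ be even, $L\ge n$, $t\ge CLq\log n$ and $\delta\le c/L$. With price bound at most $3L$, the quantity $\mathbb E\max_i\mathrm{Reg}_i/u_i^*$ is at least $c\sqrt{Lqt\log n}$ for some $Q\in\mathsf C^{\rm P}(q)$, and at least $cL\delta t$ for some $Q\in\mathsf C^{\rm ID}(\delta)$.*

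Splitting every item evenly produces no envy, so a lower bound on envy must concern a particular algorithm.

**Theorem 4 (Envy of PACE).** *Let $n=2$ and $V\le2$. PACE has $\mathrm{Envy}_1\ge c\delta t$ for some $Q\in\mathsf C^{\rm ID}(\delta)$. For even $q$, it has $\mathbb E\,\mathrm{Envy}_1\ge cq\log(t/q)$ for some $Q\in\mathsf C^{\rm E}(0,q)$.*

## 4 Proof Technique: Potentials and the Last Dual Iterate

Theorem 1 rests on a comparison. When there is no projection, the winner of an item is no richer than any of its owners, in the units $Y$. Exponential potentials for the richest and the poorest agent therefore change at least as favorably as they would under the equilibrium allocation. A corrupted item changes the estimate by $O(L)$, which explains the linear dependence on $\delta$.

For Theorem 2, we identify $\mathrm{Gap}$ with the duality gap of the hindsight program at the last multiplier. We bound it through function values, so no square root is lost.

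### 4.1 Review: PACE as Dual Averaging

Following [1, 6], let
$$f(\beta,\theta)=\max_i\beta_iv_i(\theta),\qquad \Psi(\beta)=-\frac1n\sum_i\log\beta_i,\qquad F=f+\Psi.$$
Put $\bar f(\beta)=\int f(\beta,\cdot)\,d\bar Q$, $\phi=\bar f+\Psi$ and $\beta_i^*=1/(nu_i^*)$. We have $\bar f(\beta)\ge\langle\beta,u^*\rangle$, and both sides equal $1$ at $\beta^*$. So $\beta^*$ minimizes $\phi$ over the positive orthant, with value $\phi^*\le1+\log n$.

The minimum
$$R_s=\min_{\beta\in\mathcal B}\{\langle\beta,U^s\rangle+s\Psi(\beta)\}$$
is attained at $\beta^{s+1}$. Substituting feasible points gives
$$R_s-R_{s-1}\ge\langle\beta^{s+1},u^s\rangle+\Psi(\beta^{s+1}),\tag{3}$$
$$R_s\le\sum_{\tau\le s}F(\beta^*,\theta^\tau),\qquad R_s-R_r\le\sum_{r<\tau\le s}F(\beta^{r+1},\theta^\tau).\tag{4}$$
Step $s$ changes each average utility by at most $V/s$, so
$$|\log\beta_i^{s+1}-\log\beta_i^s|\le\kappa nV/s.\tag{5}$$

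### 4.2 Three Lemmas

Write $D=\delta t$. For $\tau\in I_k$ let $\sigma(\tau)=t_{k-2}$, so that $\tau-\sigma(\tau)\le2q$. Call random functions $g_\tau:\Theta\to[0,M]$ *delayed* if they agree within each block and $g_\tau$ is $\mathcal F_{\sigma(\tau)}$-measurable.

**Lemma 1 (Concentration).** *Let $g_\tau$ be delayed, with $\mu_\tau=\int g_\tau\,d\bar Q$. Fix $r\ge0$, $\varepsilon\in(0,1]$ and $\zeta\ge1$. With probability at least $1-4e^{-\zeta}$, for all $s\in[r,t]$,*
$$\Big|\sum_{r<\tau\le s}\big(g_\tau(\theta^\tau)-\mu_\tau\big)\Big|\le\varepsilon\sum_{r<\tau\le s}\mu_\tau+CM(D+q\zeta/\varepsilon).$$

**Lemma 2 (Hindsight utilities).** *Let $S_i=\sum_{\tau\le t}\xi_i(\theta^\tau)$. For every $\gamma$ and $j$, we have $\min_iS_i\le U_j^\gamma/u_j^*\le\max_iS_i$.*

**Lemma 3 (Warm-up).** *Let $T=\lceil C(\Gamma q\Lambda+LD)\rceil$ with $C$ large enough. The following hold with probability at least $1-Ce^{-\zeta}$.*

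1. *After time $T$, every item goes to a maximizer of $a_j/Y_j$.*
2. *Just before any item with $p>0$ is allocated, its winner $j$ and each owner $i$ satisfy $Y_j\le\max(Y_i,T)$.*
3. *If $T\le t$, then $\min_iU_i^T\ge Vq$ for PACE, and $\min_iU_i^T\ge q$ for unconstrained PACE.*

The lemmas are proved in Appendix B.

### 4.3 Proof of Theorem 1 and Corollary 1

Work on the event of Lemma 3. For $\varepsilon\le1/4$, let $\lambda=\varepsilon/(Lq)$ and $\xi^\tau=\xi(\theta^\tau)$.

We will use positive weights $w_i^\tau$ that are either all nondecreasing or all nonincreasing in time. Put $W^\tau=\sum_iw_i^\tau$ and $\pi^\tau=w^\tau/W^\tau$. Let $G^\tau=\pm\lambda^{-1}\log W^\tau$, with the sign that makes $G$ nondecreasing. For $r\le r'$, monotonicity gives
$$\|\pi^r-\pi^{r'}\|_{\rm TV}\le1-\frac{\min(W^r,W^{r'})}{\max(W^r,W^{r'})}\le\lambda(G^{r'}-G^r).$$
Summing over steps $\tau\le s$ with $\sigma(\tau)\ge r$, we get
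$$\sum_\tau\big|\langle\pi^{\tau-1}-\pi^{\sigma(\tau)},\xi^\tau\rangle\big|\le2\varepsilon(G^s-G^r).\tag{6}$$
The functions $\langle\pi^{\sigma(\tau)},\xi(\cdot)\rangle$ are delayed, are bounded by $L$, and have $\bar Q$-mean $1$. (Take $\pi$ uniform wherever the weights are undefined.) So Lemma 1 applies to them.

**The richest agent.** Take $w_i=\exp(\lambda\max(Y_i,T))$. By Lemma 3(2), the winner's weight is at most that of any owner $i$. Therefore
$$W^\tau-W^{\tau-1}\le(e^{\lambda p}-1)w_i^{\tau-1}\le\lambda(1+\varepsilon)p\,w_i^{\tau-1}.$$
Averaging over $i$ with weights $x_i^*$ gives $G^\tau-G^{\tau-1}\le(1+\varepsilon)\langle\pi^{\tau-1},\xi^\tau\rangle$. Since $G^0=T+\lambda^{-1}\log n$, inequality (6) and Lemma 1 yield
$$\max_iY_i^s\le G^s\le s+T+C(\varepsilon s+LD+Lq\Lambda/\varepsilon).$$
Choose $\varepsilon=\min\{1/4,\sqrt{Lq\Lambda/s}\}$.

**The poorest agent.** A poor winner may gain less from an item than its owner would. To allow for this, take $w_i=\psi(\lambda Y_i)$, where
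$$\psi(y)=e^{-1}(1-\log y)\quad(0<y\le1),\qquad \psi(y)=e^{-y}\quad(y\ge1).$$
This function satisfies $\psi(y)\ge e^{-y}$ and $-\psi'\ge\psi$, and $-y\psi'(y)$ is nonincreasing. By the last property,
$$\psi(y)-\psi((1+h)y)=\int_1^{1+h}-yz\,\psi'(yz)\,\frac{dz}z$$
is nonincreasing in $y$. It is also nondecreasing in $h$.

After time $T$, the winner $j$ and any owner $i$ of an item with $p>0$ satisfy $a_j/Y_j\ge p/Y_i$, and hence $Y_j\le Y_i$. Thus
$$W^{\tau-1}-W^\tau\ge\psi(\lambda Y_i)-\psi(\lambda Y_i+\lambda p)\ge(1-e^{-\lambda p})w_i^{\tau-1}.$$
Averaging over owners gives $G^\tau-G^{\tau-1}\ge(1-\varepsilon)\langle\pi^{\tau-1},\xi^\tau\rangle$. Also $G^s\le\min_iY_i^s$.

Fix $r\ge T$, and apply (6) and Lemma 1 to the steps after $r+2q$. Outside an event of probability $4e^{-\zeta}$, all $s\in[r,t]$ satisfy
$$\min_iY_i^s\ge s-r-C\Big(\varepsilon s+LD+\frac{Lq\Lambda}{\varepsilon}\Big)-\frac{Lq}{\varepsilon}\log\psi\Big(\frac{\varepsilon\min_iY_i^r}{Lq}\Big).\tag{7}$$

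We use (7) twice. First take $r=T$ and $\varepsilon$ a small constant. By Lemma 3(3) and $Y\ge U$, the argument of $\psi$ is at least $\varepsilon/n$ for PACE and at least $\varepsilon/L$ for unconstrained PACE. In both cases the last term costs at most $C\Gamma q\Lambda$. So there is $T'\le CT$, with $T'\ge T$, such that $\min_iY_i^s\ge s/2$ for all $s\in[T',t]$.

Now fix the target time $s$. If $s\le CT$, the required lower bound follows from $Y\ge0$. Otherwise take $\varepsilon=\sqrt{Lq\Lambda/s}$ and $r=\lceil\max(T',Lq/\varepsilon)\rceil$. The argument of $\psi$ is at least $1/2$, and $\psi(1/2)<1$. Hence
$$\min_iY_i^s\ge s-C\big(\sqrt{Lq\Lambda s}+T\big).$$

For $U^\gamma$, apply Lemma 1 to each $\xi_i$, with $\Lambda$ in place of $\zeta$, and use Lemma 2. This proves Theorem 1. ∎

**Proof of Corollary 1.** Constants may now depend on $n$ and $V$. Integrating the tails in Theorem 1 gives the first two claims. Since $\beta^{s+1}$ is a Lipschitz function of $\bar u^s$, it also gives
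$$\big(\mathbb E\|\beta^{s+1}-\beta^*\|^2\big)^{1/2}\le C\min\{1,\sqrt{q/s}+D/s\}.\tag{8}$$
Finally,
$$t\,|\bar b_i^t-1/n|\le|U_i^t-tu_i^*|+V\sum_\tau|\beta_i^\tau-\beta_i^*|.$$
By (8) and Minkowski's inequality, the right side has $L^2$ norm at most $C(\sqrt{qt}+\delta t\log(e/\delta))$. ∎

### 4.4 Proof of Theorem 2

In this subsection, constants may depend on $n,V,\delta_0$. Let $\mathcal E=q\log(et/q)+D$. By (1), it suffices to bound $\mathbb E\,\mathrm{Gap}$. Since $\mathrm{Gap}\le t$, we may assume $q+D\le ct$.

Let $\nu_\tau$ indicate that the projection is active in $\beta^\tau$, with $\nu_1=1$. We have $\nu_{s+1}=0$ whenever all $Y_i^s/s$ lie in $[1/\kappa,\kappa]$. Theorem 1 with $\zeta=c\tau/q$ therefore gives
$$\mathbb E\nu_\tau\le Ce^{-c\tau/q}\qquad\text{for }\tau\ge C(q+D).\tag{9}$$
For both variants, $\langle\beta^\tau,u^\tau\rangle\ge f(\beta^\tau,\theta^\tau)-C\nu_\tau$. Since $F$ is $C$-Lipschitz on $\mathcal B$, (3) and (5) imply
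$$R_\tau-R_{\tau-1}\ge F(\beta^\tau,\theta^\tau)-C(1/\tau+\nu_\tau).\tag{10}$$

**The duality gap.** Define
$$\ell_s(\beta)=\sum_{\tau\le s}\big[f(\beta,\theta^\tau)-\langle\beta,u^\tau\rangle\big],$$
a sum of nonnegative terms. For any allocation with positive utilities,
$$\mathrm{Gap}=\min\{t,\ell_t(\hat\beta)\},\qquad \hat\beta_i=t/(nU_i^t).\tag{11}$$
By (9), $\mathbb E\,\mathrm{Gap}\le\mathbb E\,\ell_t(\beta^{t+1})+Cq$. Moreover,
$$\ell_t(\beta^{t+1})=\underbrace{\sum_\tau F(\beta^*,\theta^\tau)-R_t}_{\rm I}+\underbrace{t\big(\phi(\beta^{t+1})-\phi^*\big)}_{\rm II}+\underbrace{Z(\beta^{t+1})}_{\rm III},$$
where $Z(\beta)=\sum_\tau[F(\beta,\theta^\tau)-F(\beta^*,\theta^\tau)]-t(\phi(\beta)-\phi^*)$.

Merge consecutive blocks so that all lengths lie in $[q,3q]$, and add the corresponding $d_k$. Condition (2) persists by convexity of total variation, because the conditioning becomes coarser. There are now $K\asymp t/q$ blocks.

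Put $\tilde\beta^k=\beta^{t_{k-2}+1}$ and $h_k=\mathbb E\phi(\tilde\beta^k)-\phi^*\ge0$. By (5), $\|\beta^\tau-\tilde\beta^k\|\le C/k$ for $\tau\in I_k$. If $\beta,\beta'\in\mathcal B$ are $\mathcal F_{t_{k-2}}$-measurable and $\|\beta-\beta'\|\le\rho$, then (2) gives
$$\Big|\mathbb E\sum_{\tau\in I_k}[F(\beta,\theta^\tau)-F(\beta',\theta^\tau)]-|I_k|\,\mathbb E[\phi(\beta)-\phi(\beta')]\Big|\le C\rho\,d_k.\tag{12}$$

**Bounding I.** Sum (10), replace $\beta^\tau$ by $\tilde\beta^k$ on each block, and use (9) and (12) with $\beta'=\beta^*$. This gives
$$\mathbb E[{\rm I}]+\sum_k|I_k|h_k\le C\mathcal E.\tag{13}$$
Since ${\rm I}\ge0$ by (4), each of the two terms is at most $C\mathcal E$.

**Bounding II.** We adapt the comparison with earlier iterates due to Shamir and Zhang [7]. Let $K/2\le j\le l\le K$. Sum (10) over blocks $j,\dots,l$, and apply the second inequality of (4) with $r=t_{j-1}$.

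Replace $\beta^{r+1}$ by $\tilde\beta^j$, and $\beta^\tau$ by $\tilde\beta^k$. These replacements and the error term in (10) cost $Cq/t$ per step in expectation. Since $\|\tilde\beta^k-\tilde\beta^j\|\le C(l-j+1)q/t$, (12) yields
$$\sum_{k=j}^l|I_k|(h_k-h_j)\le C(l-j+1)\frac qt\Big(q+\sum_{k=j}^ld_k\Big).\tag{14}$$

Consider the disjoint windows $J_m=\{k:2^m\le K+1-k<2^{m+1}\}$ for $0\le m\le m_*$, where $m_*$ is the largest integer with $2^{m_*+1}\le K/2$. Let $H_m=\min_{k\in J_m}h_k$.

For $m\ge1$, apply (14) with $j$ a minimizer in $J_m$ and $l=\max J_{m-1}$. The terms from $J_m$ are nonnegative, so
$$H_{m-1}-H_m\le\frac Ct\Big(q+\sum_{k\in J_m\cup J_{m-1}}d_k\Big).$$
Sum over $m$, noting that each $d_k$ appears at most twice. Since $|J_{m_*}|\ge K/8$, (13) gives $H_{m_*}\le C\mathcal E/t$. Thus $h_K=H_0\le C\mathcal E/t$. As $\|\beta^{t+1}-\tilde\beta^K\|\le Cq/t$, we obtain $\mathbb E[{\rm II}]\le C\mathcal E$.

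**Bounding III.** For fixed $\beta$, apply Lemma 1 to $f(\beta,\cdot)-f(\beta^*,\cdot)+V\|\beta-\beta^*\|$. With probability at least $1-4e^{-\zeta}$,
$$|Z(\beta)|\le C\|\beta-\beta^*\|\big(\sqrt{qt\zeta}+q\zeta+D\big).$$
Take a union bound over a $(q/t)$-net of $\mathcal B$ of size at most $(Ct/q)^n$. Since $Z$ is $Ct$-Lipschitz, there is a random variable $X$ with $\mathbb EX^2\le C(qt\log(et/q)+D^2)$ such that
$$|Z(\beta)|\le(\|\beta-\beta^*\|+q/t)X+Cq\qquad\text{for all }\beta\in\mathcal B.$$
Cauchy–Schwarz and (8) give $\mathbb E|{\rm III}|\le C(q\log(et/q)+\delta^2t)\le C\mathcal E$. ∎

## 5 Conclusion

Without knowing $t$, $q$ or $\delta$, PACE attains both minimax rates: $\sqrt{qt}+\delta t$ for regret and $q\log(et/q)+\delta t$ for proportional fairness. The second rate is also the order of its worst-case envy when dependence is allowed.

We have not optimized the horizon-independent term $\Gamma q\Lambda$ in Theorem 1, or the dependence on $n$ and $V$ in Theorem 2. Theorem 4 uses dependent and nonperiodic input for the logarithmic term, so we do not know whether the logarithm in the envy bound is necessary for i.i.d. or periodic input.

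## Appendix A. Related Work

**Online fair allocation.** The closest results are those of [1, 2, 3]. In particular, [3] gives $\tilde O(\sqrt t)$ additive error for envy and proportionality under i.i.d. input. Lemma 3 plays the role of the implicit bounding argument of that paper.

Yang, Kumar and Kroer [8] show that a greedy rule has $\tilde O(1/t)$ average regret in generalized-mean welfare for i.i.d. items. Welfare is quadratic near its optimum, so this alone yields only $\tilde O(\sqrt t)$ envy. They also prove monotonicity and stability properties of hindsight optima, which are close in spirit to Lemma 2. Benadè et al. [9] combine strong envy guarantees with Pareto efficiency for a known distribution with finite support.

**Stochastic optimization and potentials.** Comparing with a delayed iterate is a standard device for dependent data [2, 10]. The last-iterate argument builds on [7], and geometric windows appear in [11]. Exponential potentials are classical in balanced allocations [12] and online resource allocation [13]. Part 2 of Theorem 3 uses Le Cam's two-point method, and its logarithmic bound resembles those for the multisecretary problem [14].

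## Appendix B. Proofs of the Lemmas

### B.1 Proof of Lemma 1

For blocks contained in $(r,t]$, let $X_k=\sum_{\tau\in I_k}g_\tau(\theta^\tau)\in[0,Mq]$ and $m_k=\mathbb E[X_k\mid\mathcal F_{t_{k-2}}]$. By (2), $|m_k-\sum_{\tau\in I_k}\mu_\tau|\le Md_k$.

For $y\in[0,1]$ we have $e^{\pm\varepsilon y}\le1+(\pm\varepsilon+\varepsilon^2)y$. So, along the blocks of either parity and for either sign,
$$\exp\Big(\frac{\varepsilon}{Mq}\sum_k\big[\pm(X_k-m_k)-\varepsilon m_k\big]\Big)$$
is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever exceeds $e^\zeta$ with probability at most $e^{-\zeta}$. Combine the four bounds. The at most two incomplete blocks contribute at most $2Mq$. ∎

### B.2 Proof of Lemma 2

An agent who values nothing has $S_i=U_i^\gamma=0$ and may be removed. Let $y_i=U_i^\gamma/u_i^*$. Suppose that in hindsight $j$ receives part of an item with $p>0$, and that $i$ is an owner. The optimality conditions give $y_j\le y_ia_j/p\le y_i$.

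Let $A=\arg\max_i y_i$. Every such item that $A$ receives in part has all its owners in $A$. Hence $\sum_Ay_i\le\sum_AS_i$, which gives the upper bound.

Let $A=\arg\min_i y_i$. Every such item with an owner in $A$ goes entirely to agents $j\in A$ with $a_j=p$. Hence $\sum_Ay_i\ge\sum_AS_i$, which gives the lower bound. ∎

### B.3 Proof of Lemma 3 for PACE

**Large utilities.** Apply Lemma 1 to each $v_i\le Lu_i^*$, with $\Lambda$ in place of $\zeta$. For all $i$ and $s$,
$$U_i^s\le(1+\delta_0/2)s+CLu_i^*(D+q\Lambda).$$
It follows that
$$U_i^s>\kappa s\quad\Longrightarrow\quad s<Y_i^s\le T.\tag{15}$$

**Small utilities.** We show that $U_i^s\ge s/(\kappa n)$ for all $i$ and all $s\in[T,t]$. Let $\varepsilon\le1/2$ be a small constant depending on $\kappa$, and set $\tilde\beta_\tau=\beta^{\sigma(\tau)+1}$. By (5), there is $r\le CnVq$ such that for $\tau>r$ the vectors $\tilde\beta_\tau,\beta^\tau,\beta^{\tau+1}$ agree coordinatewise within a factor $e^\varepsilon$.

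Sum (3), and apply Lemma 1 to $f(\tilde\beta_\tau,\cdot)\le\kappa V$. With $\rho=(1-\varepsilon)e^{-2\varepsilon}$, and using $\rho\bar f(\beta)+\Psi(\beta)=\phi(\rho\beta)+\log\rho$, we get
$$R_s-R_r\ge\sum_{r<\tau\le s}\phi(\rho\tilde\beta_\tau)-5\varepsilon s-CV(D+q\zeta).$$
Also $R_r\ge-r\log\kappa$. By (4) and Lemma 1, $R_s\le s\phi^*+\varepsilon s+CV(D+q\zeta)$. Thus, simultaneously for all $s\ge r$,
$$\sum_{r<\tau\le s}\big(\phi(\rho\tilde\beta_\tau)-\phi^*\big)\le6\varepsilon s+C(nVq\Lambda+VD).\tag{16}$$

Comparing $\beta$ with $\beta/\bar f(\beta)$ shows that
$$\phi(\beta)-\phi^*\ge\bar f(\beta)-1-\log\bar f(\beta).$$
The normalization of the values gives $\bar f(\beta)\ge\max_i\beta_i$.

Suppose $U_i^s<s/(\kappa n)$ for some $s\ge T$. Then $\beta_i^\tau\ge\kappa^{2/3}$ whenever $s\kappa^{-1/3}+1\le\tau\le s$. For small $\varepsilon$, these steps have $\bar f(\rho\tilde\beta_\tau)\ge\kappa^{1/3}$. So the left side of (16) is at least $c_\kappa s$, where $c_\kappa>0$ does not depend on $\varepsilon$. Taking $\varepsilon\le c_\kappa/12$ contradicts $s\ge T$. Together with (15), this proves parts 1 and 3.

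**Part 2.** At step $s+1\ge2$, PACE maximizes $a_j/\hat Y_j$, where $u_j^*\hat Y_j$ is the projection of $U_j^s$ onto $[s/(\kappa n),\kappa s]$. So the winner $j$ and an owner $i$ satisfy $\hat Y_j\le\hat Y_i$. If $Y_j>T$, then (15) gives $Y_j\le\hat Y_j$. Finally, $\hat Y_i\le\max(Y_i,s)$ always, and $\hat Y_i=Y_i$ for $s\ge T$. ∎

### B.4 Proof of Lemma 3 for Unconstrained PACE

Parts 1 and 2 follow from the allocation rule. For part 3, let $z_j^\tau$ be the $2q$-th largest value that agent $j$ has won by time $\tau$, or $0$ if she has won fewer than $2q$ items.

Using quantiles of $v_j$ under $\bar Q$, divide $[0,V]$ into at most $N=CnV$ intervals, called cells. Each cell is either a single point or has probability at most $1/(16nV)$.

Suppose $U_i^T<q$. Call an item *good* if $v_i\ge1/2$. Good items have $\bar Q$-probability at least $1/(2V)$. The winner $j$ of a good item at time $\tau\le T$ has $U_j^{\tau-1}<2q\,v_j(\theta^\tau)$, and therefore $v_j(\theta^\tau)>z_j^{\tau-1}$. One of three cases occurs.

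- The value lies in a higher cell than $z_j^{\tau-1}$. After $2q$ such wins, $z_j$ has left its cell. So this happens at most $2qN$ times per agent.
- The cell of $z_j$ changed between times $\sigma(\tau)$ and $\tau-1$. This also happens at most $2qN$ times per agent.
- The value lies in the cell of $z_j^{\sigma(\tau)}$, and this cell is not a single point.

The indicator that the last condition holds for some agent is a delayed function with mean at most $1/(16V)$. Apply Lemma 1, with $\varepsilon=1/2$, to this function and to the indicator of good items for each $i$. Counting good items gives
$$\frac T{4V}\le4qnN+\frac{3T}{32V}+C(D+q\Lambda).$$
This contradicts the choice of $T$. ∎

## Appendix C. Proofs of the Lower Bounds

We identify items with their value vectors and write $K=t/q$. An *$\omega$-block input* consists of $K$ independent draws from a distribution $\omega$, each repeated $q$ times. It belongs to $\mathsf C^{\rm P}(q)\cap\mathsf C^{\rm E}(0,q)$.

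We use the following consequence of the Paley–Zygmund inequality:
$$\text{a sum of $N$ fair signs is at least }\sqrt N/2\text{ with probability at least }1/16.\tag{17}$$

### C.1 Proof of Theorem 3, Part 1

Let $r=\lfloor\delta t/4\rfloor$. Present $M=t-2r$ copies of $(1,1)$. Then present either $r$ copies each of $(2,1)$ and $(0,1)$, or their mirror images. Both sequences are normalized and lie in $\mathsf C^{\rm ID}(\delta)$. Let $X$ be the amount of the first $M$ items given to agent 1.

Consider the first ending and suppose the algorithm's utilities are $U_1,U_2$. Then $U_1^\gamma=U_2^\gamma=(M+3r)/2$, while $2U_1+3U_2\le3M-X+7r$. Hence
$$2\,\mathrm{Reg}_1+3\,\mathrm{Reg}_2\ge X-M/2+r/2.\tag{18}$$
By symmetry we may assume $\mathbb EX\ge M/2$, which gives the regret bound.

For the gap, assume instead by symmetry that $X\ge M/2$ with probability at least $1/2$. On this event use (11), noting that $\hat\beta_i\ge1/2$.

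- If $U_1/U_2\ge1+r/(2t)$, the first $M$ items contribute $X(\hat\beta_2-\hat\beta_1)\ge cr$ to $\ell_t(\hat\beta)$.
- Otherwise $U_1-U_2<r/2$, so agent 2 received at least $r/6$ units of $(2,1)$. Each unit contributes $2\hat\beta_1-\hat\beta_2\ge1/4$. ∎

### C.2 Proof of Theorem 3, Part 2

**Regret.** Let $\varepsilon=z/\sqrt K$, with $z$ a large constant. Define $\omega_\pm$ by giving probability

- $\varepsilon$ to the shared item $(1,1)$,
- $(1-\varepsilon)/4\pm\varepsilon$ to each of $(2,1)$ and $(0,1)$,
- $(1-\varepsilon)/4\mp\varepsilon$ to each of $(1,2)$ and $(1,0)$.

Both block inputs are normalized. Let $M$ be the number of shared items. Let $A_i$ be agent $i$'s total value for the items that she values strictly more than the other agent does.

Under $\omega_+$, we have $\mathbb E[A_1-A_2-M]=\varepsilon t$. By Hoeffding's inequality, the event $B=\{A_1<A_2+M\}$ has probability at most $e^{-cz^2}$. Except with probability $Ce^{-cK}$, we also have $A_i\in[0.7t,0.8t]$ and $M\le0.1t$. In that case hindsight gives each nonshared item to the agent who values it more, and outside $B$ it gives all shared items to agent 2. So, if agent 1 receives an amount $X$ of shared items,
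$$2\,\mathrm{Reg}_1+3\,\mathrm{Reg}_2\ge X-M1_B.$$
By Cauchy–Schwarz, $\mathbb E[M1_B]\le2\varepsilon te^{-cz^2}$. The mirror statements hold under $\omega_-$.

The Kullback–Leibler divergence between $\omega_+$ and $\omega_-$ is $O(\varepsilon^2)$. By Pinsker's inequality, the two laws of the first $\lfloor cK/z^2\rfloor$ blocks are within $1/2$ in total variation. Each block is shared with probability $\varepsilon$, independently of the past. So for one of the signs, say $+$, we have $\mathbb EX\ge c\varepsilon t/z^2$. Taking first $z$ and then $K$ large gives $\max_i\mathbb E\,\mathrm{Reg}_i\ge c\sqrt{qt}$.

**Gap.** Let $\omega_\mu$ be the law of $(1+w,1-w)$, where $w\in[-1,1]$ has density $(1+\mu(3w-5w^3))/2$. For $|\mu|\le1/4$, this density is at least $1/4$ and has mean zero.

The equilibrium gives agent 1 the items with $w>z(\mu)$, where $z$ solves
$$(1-z)\,\mathbb E[(1+w)1_{w>z}]-(1+z)\,\mathbb E[(1-w)1_{w<z}]=0.$$
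At $(z,\mu)=(0,0)$, the partial derivatives of the left side are $-5/2$ and $1/4$. Hence $z'(\mu)\ge1/20$ on some interval $[-\mu_0,\mu_0]$. Giving a unit of item $w$ to the wrong agent adds at least $|w-z(\mu)|$ to $\ell(\beta^*)$.

For block $k$, compare $\mu$ with $\mu+\eta$, where $\eta=c/\sqrt k$. The two laws of the earlier blocks are within $1/2$ in total variation. On the middle third of $[z(\mu),z(\mu+\eta)]$, the correct agents differ and a mistake costs at least $c\eta$ per unit. So the two expected losses in block $k$ sum to at least $cq\eta^2$. Integrate over $\mu\in[-\mu_0,0]$ and sum over $k\le\sqrt K$. For some $\mu$, and with $s=q\lfloor\sqrt K\rfloor$,
$$\mathbb E\,\ell_s(\beta^*)\ge cq\log K.\tag{19}$$

It remains to replace $\beta^*$ by $\hat\beta$. If $\mathrm{Gap}<t$, then $\sum_iU_i^\gamma/U_i^t\le2+2\,\mathrm{Gap}/t$. Optimality of $U^\gamma$ gives $\sum_iU_i^t/U_i^\gamma\le2$. Adding these,
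$$\sum_i\frac{(U_i^t-U_i^\gamma)^2}{U_i^tU_i^\gamma}\le\frac{2\,\mathrm{Gap}}t.$$
Thus $\|\bar u^t-u^\gamma\|\le C\sqrt{\mathrm{Gap}/t}$, and this also holds when $\mathrm{Gap}=t$. Next,
$$\ell_s(\beta^*)\le C\big(\mathrm{Gap}+s\|\bar u^t-u^*\|\big).$$
This follows from (11) and Lipschitz continuity if $\mathrm{Gap}<t$ and $\|\bar u^t-u^*\|\le1/4$. Otherwise it follows from $\ell_s(\beta^*)\le Cs$.

We have $s\le\sqrt{qt}$, and $\mathbb E\|u^\gamma-u^*\|\le C\sqrt{q/t}$ by Theorem 1. Therefore $\mathbb E\,\ell_s(\beta^*)\le C(\mathbb E\,\mathrm{Gap}+q)$. With (19), this proves the bound for large $K$. ∎

### C.3 Proof of Theorem 3, Part 3

Pareto optimality gives $\max_i\mathrm{Reg}_i\ge0$, so it suffices to exhibit large regret with constant probability. We use unnormalized values. Normalizing does not change $\mathrm{Reg}_i/u_i^*$, and the normalizing factors are the same for the instances being compared.

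**Periodic input.** Group the agents in pairs. Let
$$m=K/L,\qquad h=\lceil\log_{16}n\rceil+1024,\qquad \varepsilon=\sqrt{h/m}/32.$$
Each block belongs to any given pair with probability $2/L$, and is worthless with the remaining probability. A block of a pair has value 1 per item to both members with probability $\varepsilon$. Otherwise it has value 1 per item to one member, chosen by a fair sign. All other values are zero. Then $u_i^*=1/L$.

By Chernoff bounds, with probability at least $1/2$ every pair has, in each half of the horizon, between $m/2$ and $2m$ exclusive blocks and between $\varepsilon m/2$ and $2\varepsilon m$ shared blocks. Condition on such an assignment, leaving only the signs random. By Chebyshev's and Markov's inequalities, with probability at least $3/4$ at least half of the pairs have a first-half imbalance of at most $4\sqrt m$.

In each such pair, pick a member who missed at least $\varepsilon m/4$ blocks' worth of first-half shared items. Split the pair's second-half signs into $h$ nearly equal groups and apply (17). With probability at least $16^{-h}\ge c/n$, these signs favor her partner by at least
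$$\sqrt{hm}/4\ge4\sqrt m+4\varepsilon m.$$
Given the first half, these events are independent across pairs, so one occurs with constant probability. Hindsight then gives the chosen member all the shared items. Her regret divided by $u_i^*$ is at least $Lq\varepsilon m/4\ge c\sqrt{Lqt\log n}$.

**Corrupted input.** In the construction of C.1, replace the first $t-2r$ items by i.i.d. items. Each is shared by agents 1 and 2 with probability $2/L$, is exclusive to each agent $i\ge3$ with probability $1/L$, and is otherwise worthless.

For $\delta\le c/L$, all $u_i^*$ lie in $[0.9/L,1.1/L]$. The number $M$ of shared items is at least $r$ with probability at least $3/4$, and (18) holds whenever $M\ge r$. So for one of the two endings, some agent has regret at least $r/10$ with probability at least $1/4$. Dividing by $u_i^*$ gives the claim. ∎

### C.4 Proof of Theorem 4

All items have the form $(1,w)$ with $w\in[0,1]$. We keep agent 2's values unnormalized in the calculations. This affects neither $\mathrm{Envy}_1$ nor any decision made without projection.

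Let $g_\tau=U_1^\tau-U_2^\tau$, and let $\Omega$ be the sum of $1-w$ over the items won by agent 2. Then
$$\mathrm{Envy}_1\ge\Omega-g_t.\tag{20}$$
Let $T_0$ be the last step with an active projection. At a step $\tau>T_0$, agent 2 loses if $g_{\tau-1}<0$, and she wins if $1-w<g_{\tau-1}/\tau$. In particular, $g_\tau\ge-T_0-1$ always. Call items with $w=1$ *ties*.

**Corrupted input.** Let $r=\lfloor\delta t/6\rfloor$. Present $2r$ items with $w=0$, then $r$ items with $w=0.9$, and then only ties. During the second stage, $\beta_1\le3/4$ and $\beta_2\ge1$. So agent 2 wins all those items and $\Omega=r/10$.

For small $\delta$, Appendix B.3 gives $T_0\le t/4$. After time $t/4$, each tie moves $g$ one unit toward zero until $|g|\le1$, and this inequality then persists. Now (20) gives the claim.

**Ergodic input.** A *low* item has $w$ uniform on $[0,1]$. Each block consists of two runs of $q/2$ identical items, and blocks are independent.

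- In the first $K_1=\lfloor K^{1/3}\rfloor$ blocks, each run is independently low or tied with probability $1/2$.
- Each later block has one low run and one tied run, in random order.

All marginals agree, so $Q\in\mathsf C^{\rm E}(0,q)$. By Appendix B.3, $\Pr(T_0>s)\le Ce^{-cs/q}$.

*The first phase makes $\Omega$ large.* Take a multiple $s$ of $q$ with $Cq\le s\le qK_1/3$. Let $J$ count the low items won by agent 2 during $(s,3s]$. At a block boundary $\tau\in[2s,3s)$,
$$g_\tau\ge g_s+(\#\text{low}-\#\text{ties in }(s,\tau])-2J.$$
By (17), $\mathbb E(g_\tau-q)^+\ge c\sqrt{qs}-2\mathbb EJ-Cq$. Unless $T_0>\tau$, agent 2 wins every low item of the next block that has $1-w<(g_\tau-q)^+/(3s)$. Summing over these $s/q$ blocks,
$$\mathbb EJ\ge\tfrac16\big(c\sqrt{qs}-2\mathbb EJ\big)-Cq.$$
Hence $\mathbb EJ\ge c\sqrt{qs}$.

The expected number of low items in $(s,3s]$ with $1-w\le\eta$ is $\eta s$. So this interval contributes at least $\eta(\mathbb EJ-\eta s)$ to $\mathbb E\Omega$. With $\eta=\mathbb EJ/(2s)$, the contribution is at least $cq$. There are at least $c\log K$ disjoint intervals of this kind, so $\mathbb E\Omega\ge cq\log K$.

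*The second phase makes $g_t$ small.* Let $y_k=(g_{kq}-2q)^+$. Consider a block $k>K_1$ without projection, starting at gap $g$.

If $g\le q$, the block ends with gap at most $q$. If $g>q$, agent 2 wins all the ties, so the gap does not increase over the block. If in addition the low run has $1-w<(g-q)/(kq)$, the gap falls by at least $q/2$. This condition on $w$ has probability $(g-q)/(kq)$.

Since $\min(y,q/2)\,(y+q)/(kq)\ge y/(2k)$ for $y\ge0$,
$$\mathbb Ey_k\le\Big(1-\frac1{2k}\Big)\mathbb Ey_{k-1}+Cq\Pr\big(T_0>(k-1)q\big).$$
Therefore $\mathbb Ey_K\le CqK_1\sqrt{K_1/K}+Cq\le Cq$. By (20), $\mathbb E\,\mathrm{Envy}_1\ge cq\log K-Cq$, which proves the claim for large $K$. ∎

## References

1. Y. Gao, A. Peysakhovich, C. Kroer. Online market equilibrium with application to fair division. NeurIPS 2021. arXiv:2103.12936.
2. L. Liao, Y. Gao, C. Kroer. Nonstationary dual averaging and online fair allocation. NeurIPS 2022. arXiv:2202.11614.
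3. Z. Yang, L. Liao, Y. Gao, C. Kroer. Online fair allocation with best-of-many-worlds guarantees. arXiv:2408.02403.
4. Y. Gao, C. Kroer. Infinite-dimensional Fisher markets and tractable fair division. Operations Research, 2023.
5. S. Banerjee, V. Gkatzelis, S. Hossain, B. Jin, E. Micha, N. Shah. Proportionally fair online allocation of public goods with predictions. arXiv:2209.15305.
6. L. Xiao. Dual averaging methods for regularized stochastic learning and online optimization. JMLR, 2010.
7. O. Shamir, T. Zhang. Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. ICML 2013.
8. Z. Yang, R. Kumar, C. Kroer. Online generalized-mean welfare maximization: achieving near-optimal regret from samples. arXiv:2602.10469.
9. G. Benadè, A. Kazachkov, A. Procaccia, A. Psomas, D. Zeng. Fair and efficient online allocations. Operations Research, 2024.
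10. J. Duchi, A. Agarwal, M. Johansson, M. Jordan. Ergodic mirror descent. SIAM Journal on Optimization, 2012.
11. P. Jain, D. Nagaraj, P. Netrapalli. Making the last iterate of SGD information theoretically optimal. COLT 2019.
12. Y. Peres, K. Talwar, U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. Random Structures & Algorithms, 2015.
13. N. Devanur, K. Jain, B. Sivan, C. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. Journal of the ACM, 2019.
14. R. Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. Operations Research.
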